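\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\TC}{TC^r_\ell}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}

\title{\bf Tur\'an numbers of $r$-uniform tight cycles\\ and related Sidorenko exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\ell>r$, the {\it tight cycle} $\TC$ is the $r$-uniform hypergraph whose edges are the intervals of length $r$ in a cyclic order of $\ell$ vertices. Verstra\"ete conjectured that its Tur\'an number satisfies $\ex(n,\TC)=O(n^{r-1+2(r-1)/\ell})$ whenever $r$ divides $\ell$, which would extend the Bondy--Simonovits theorem. We disprove this conjecture. It fails for every $r\geq 22$ and all large multiples $\ell$ of $r$, and for large $r$ it fails for every multiple $\ell\geq 3r$. The numerator $2(r-1)$ cannot be replaced by anything of smaller order than $r^2/\ln r$. Moreover, for every fixed $m\geq 2$, the Tur\'an exponent of $TC^r_{rm}$ tends to $r$, in the sense that $\ex(n,TC^r_{rm})=\Omega(n^{r-O(\ln m/\ln r)})$.

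In the other direction, we use a level-growing entropy argument to count closed tight walks. This shows that the Sidorenko exponent of a long $r$-partite tight cycle is at most $\ell+7r^2$. The term $7r^2$ is best possible up to a factor $O(\ln r)$.
\end{abstract}

\section{Introduction}

An {\it $r$-graph} $G$ is a family of $r$-element subsets, called edges, of a vertex set $V(G)$. We write $|G|$ for the number of edges. For an $r$-graph $F$, the {\it Tur\'an number} $\ex(n,F)$ is the largest value of $|G|$ over all $n$-v$\text{ertex}$ $r$-graphs $G$ with no copy of $F$. For $\ell>r$, the {\it tight cycle} $\TC$ has vertex set $\mathbb{Z}_\ell$ and edges $\{i,i+1,\ldots,i+r-1\}$, $i\in\mathbb{Z}_\ell$. Constants implicit in bounds on Tur\'an numbers may depend on $r$ and $\ell$.

When $r=2$, a tight cycle is an ordinary cycle, and Bondy and Simonovits \cite{BS} proved that $\ex(n,TC^2_\ell)=O(n^{1+2/\ell})$ for even $\ell$. For $r\geq3$ much less is known. If $r\nmid\ell$, then complete $r$-partite $r$-graphs show that $\ex(n,\TC)=\Theta(n^r)$. If $r\mid\ell$, then $\TC$ is $r$-partite, and a theorem of Erd\H{o}s \cite{Erdos} gives an exponent smaller than $r$. Verstra\"ete proposed the following analogue of the Bondy--Simonovits theorem (see also \cite[Section 1.3]{Tomon}).

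\begin{conjecture}\label{conj} {\bf \cite{V}}
If $\ell>r$ and $r\mid\ell$, then $\ex(n,\TC)=O\big(n^{r-1+\frac{2(r-1)}{\ell}}\big)$.
\end{conjecture}

A weaker form was raised by Conlon, who met the problem in his work on cycles in the hypercube \cite{Conlon}.

\begin{question}\label{conlon} {\bf (Conlon, see \cite{MPS})}
Is there, for each $r\geq 3$, a constant $c(r)$ such that $\ex(n,\TC)=O(n^{r-1+c(r)/\ell})$ for all multiples $\ell>r$ of $r$?
\end{question}

Much of the work on tight cycles concerns forbidding all lengths at once. Sudakov and Tomon \cite{ST} showed that this leaves at most $n^{r-1+o(1)}$ edges, and Letzter \cite{Letzter} obtained $O(n^{r-1}\ln^5 n)$. Improving on Huang and Ma \cite{HM}, B.~Janzer \cite{Janzer} gave a construction with $\Omega(n^{r-1}\ln n/\ln\ln n)$ edges.

For a single length $\ell=rm$, the probabilistic deletion method gives $\ex(n,\TC)=\Omega(n^{r-1+\frac{r-1}{\ell-1}})$. Graphs of large girth give $\Omega(n^{r-1+\frac r\ell})$ for $m\in\{2,3,5\}$ (see \cite{Janzer,SV}). Conlon, Lee, and Sidorenko \cite{CLS} improved the exponent in the deletion bound for some tight cycles, including all the $3$-partite $3$-uniform ones. These bounds are all compatible with Conjecture \ref{conj}. Our main theorem shows that the conjecture is false. For $r,m\geq2$, let
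$$\varphi(r,m)=\frac{\ln(1+r/m)}{\ln\min\{r,m\}}.$$

\begin{theorem} {\bf (Main theorem)} \label{main}
Let $\ell=rm$.
\begin{enumerate}
\item[(1)] If $r\geq22$ and $m$ is sufficiently large in terms of $r$, then
$$\ex(n,\TC)=\Omega\big(n^{r-1+\frac{2r-1}{\ell+r-1}}\big),$$
and Conjecture \ref{conj} fails.
\item[(2)] There is an absolute constant $r_0$ such that for all $r\geq r_0$ and $m\geq2$,
$$\ex(n,\TC)=\Omega\Big(n^{r-\frac{1}{1+\varphi(r,m)/200}}\Big).$$
Conjecture \ref{conj} fails for all $r\geq r_0$ and all $m\geq3$.
\end{enumerate}
\end{theorem}

The two ends of the range in (2) are worth stating separately.

\begin{corollary}\label{cor}
Let $r\geq r_0$ and $\ell=rm$. Then
$$\ex(n,\TC)=\Omega\big(n^{r-\frac{400\ln m}{\ln r}}\big)\ \mbox{ if } 2\leq m\leq\sqrt r,\qquad
\ex(n,\TC)=\Omega\big(n^{r-1+\frac{r^2}{800\ell\ln r}}\big)\ \mbox{ if } m\geq r.$$
\end{corollary}

Thus for fixed $m$ the exponent is $r-o(1)$ as $r\to\infty$, whereas the conjectured exponent is below $r-1+\frac2m$. Also, a constant $c(r)$ as in Question \ref{conlon} must be $\Omega(r^2/\ln r)$.

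We obtain Theorem \ref{main} by counting homomorphisms. A {\it homomorphism} from $F$ to $G$ is a map $V(F)\to V(G)$ sending each edge onto an edge. Let $\hom(F,G)$ be their number, and put
$$t_F(G)=\frac{\hom(F,G)}{|V(G)|^{|V(F)|}},\qquad t(G)=\frac{r!\,|G|}{|V(G)|^r}.$$
Following Nie and Spiro \cite{NS}, the {\it Sidorenko exponent} $s(F)$ of an $r$-partite $r$-graph $F$ is the supremum of $\ln t_F(G)/\ln t(G)$ over all $r$-graphs $G$ with at least one edge. See Lee \cite{Lee} for further results on this parameter. For long tight cycles we determine $s(\TC)-\ell$ up to a factor $O(\ln r)$ when $r\geq22$, and we bound it independently of $\ell$ for every $r$.

\begin{theorem}\label{sidorenko}
Let $r\geq3$, and let $\ell$ be a multiple of $r$ that is sufficiently large in terms of $r$. Then
$s(\TC)\leq \ell+7r^2$. If $r\geq22$, then also $s(\TC)\geq\ell+\frac{r^2}{8\ln r}$.
\end{theorem}

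The proof of the upper bound also answers a relaxed form of Question \ref{conlon}, in which a small proportion of the vertices of the cycle may be repeated.

\begin{theorem}\label{almost}
Let $r$ and $\ell$ be as in Theorem \ref{sidorenko}, and let $\e>0$. If $n$ is sufficiently large, then every $n$-vertex $r$-graph with at least $n^{r-1+\e}$ edges contains a homomorphic image of $\TC$ with at least $\ell-8r^2/\e$ distinct vertices.
\end{theorem}

Conjecture \ref{conj} is related to the work of Collier-Cartaino, Graber, and Jiang \cite{CGJ}, whose method goes back to Faudree and Simonovits \cite{FS}. They consider {\it linear} $r$-graphs, in which distinct edges share at most one vertex. They prove that a linear $r$-graph on $N$ vertices with no linear (that is, loose) cycle of length $\ell$ has $O(N^{1+1/\lfloor\ell/2\rfloor})$ edges. Any $r$-graph $G$ gives a linear $r$-graph on the $N=\binom n{r-1}$ subsets of size $r-1$, if we replace each edge by the family of its $(r-1)$-subsets. A copy of $\TC$ in $G$, with $\ell\geq2r$, becomes a linear cycle of length $\ell$. For even $\ell$, the bound of \cite{CGJ} is then exactly the bound in Conjecture \ref{conj}.

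The idea in \cite{CGJ} is to grow levels from a root. Either a level expands, or there is enough room near it to reroute a path and close a cycle of the required length. A linear path may leave an edge in any direction, but a tight path must use the $r$ directions in a fixed cyclic order. Our upper bound uses a similar dichotomy for tight walks, measuring levels by entropy. To take one step in a direction of our choice, we must reroute within the level in the other $r-1$ directions. This costs a factor of order $r$ and leads to the term $7r^2$. Our counterexample is built to make this loss real. It consists of copies of a Kneser hypergraph, in which the levels grown forwards and backwards from a root drift apart.

Section 2 fixes notation, and Section 3 gives three general lemmas. Section 4 develops the level argument and proves the upper bound in Theorem \ref{sidorenko} as well as Theorem \ref{almost}. Section 5 counts closed tight walks in Kneser hypergraphs, and Section 6 deduces all the lower bounds. These two sections do not depend on Section 4. Section 7 lists what remains open.

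\section{Notation and terminology}

\subsection{Faces and degrees}

A {\it face} of an $r$-graph $G$ is an $(r-1)$-set contained in an edge. The set of faces is denoted by $\partial G$. The {\it degree} $d(f)$ of a face $f$ is the number of edges containing it. An {\it ordered edge} is an $r$-tuple whose entries form an edge. If $y$ is an $r$-tuple, then $y^i$ is its $i$th entry and $y^{-i}$ is the tuple of its other entries.

\subsection{Tight walks}

A {\it tight walk} in $G$ is a sequence of vertices in which any $r$ consecutive terms form an edge. A {\it closed tight walk} of length $\ell$ is a sequence indexed by $\mathbb{Z}_\ell$ with the same property. There are exactly $\hom(\TC,G)$ closed tight walks of length $\ell$.

\subsection{Kneser hypergraphs}

For $D\geq rk$, the {\it Kneser hypergraph} $KG^r(D,k)$ has the $k$-subsets of $[D]=\{1,\ldots,D\}$ as vertices. Its edges are the families of $r$ pairwise disjoint $k$-sets (see \cite{AFL}).

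\subsection{Entropy}

We write $\mH$ for Shannon entropy, with natural logarithms. We use the chain rule, the fact that conditioning does not increase entropy, and the bound $\mH(Z)\leq\ln M$ for a variable with at most $M$ values. For $x,y>0$, let
$$\psi(x,y)=x\ln\Big(1+\frac yx\Big)+y\ln\Big(1+\frac xy\Big).$$
Then $\psi(cx,cy)=c\,\psi(x,y)$ for $c>0$, and $\frac{\partial}{\partial x}\psi(x,y)=\ln(1+y/x)$.

\section{Lemmas}

The first lemma fills the set of $(r-1)$-sets with copies of a given $r$-graph without creating tight walks that pass between copies. Random packings were used for a similar purpose in \cite{Janzer}.

\begin{lemma}\label{packing}
Let $K$ be an $r$-graph on $N\geq r^2$ vertices with $|\partial K|=\sigma\binom N{r-1}>0$, in which every face has degree $d$. Then there is an $r$-graph $G$ on the same vertex set such that $t(G)\geq\frac{d}{8rN}$ and $\hom(\TC,G)\leq\sigma^{-1}\hom(\TC,K)$ for all $\ell>r$.
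\end{lemma}
\begin{proof}
Let $M=\lceil 1/(2r\sigma)\rceil$, and note that $M\leq1/\sigma$. Let $K_1,\ldots,K_M$ be the images of $K$ under independent uniformly random permutations of $V(K)$. Call an edge of $K_i$ {\it good} if none of its faces belongs to $\partial K_j$ for any $j\neq i$. Given $K_i$, each of its edges fails to be good with probability at most $r(M-1)\sigma\leq\frac12$. Good edges of different copies have no common face, and in particular they are distinct. So for some outcome, the $r$-graph $G$ of good edges satisfies
$$|G|\geq\frac{M|K|}2\geq\frac1{4r\sigma}\cdot\frac{d\sigma}{r}\binom N{r-1}.$$
Since $N\geq r^2$, we have $(r-1)!\binom N{r-1}\geq\frac12N^{r-1}$. Hence $t(G)\geq d/(8rN)$. Consecutive edges of a tight walk have a common face, so every closed tight walk in $G$ lies in a single $K_i$. This gives the second inequality.
\end{proof}

The next lemma is the deletion argument of Conlon, Lee, and Sidorenko \cite{CLS}. We include the proof since we need the exact exponent.

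\begin{lemma}\label{deletion}
Let $F$ be an $r$-partite $r$-graph with $v>r$ vertices, and let $1<s<s(F)$. Then $\ex(n,F)=\Omega(n^{r-\frac{v-r}{s-1}})$.
\end{lemma}
\begin{proof}
Fix an $r$-graph $G$ with $p=t(G)\in(0,1)$ and $t_F(G)\leq p^s$. Let $j$ be the least positive integer with $p^{(s-1)j}\leq\binom nr/(2n^v)$. By minimality, $p^j=\Omega(n^{-\frac{v-r}{s-1}})$. Choose $j$ independent uniformly random maps from $[n]$ to $V(G)$. Declare an $r$-subset of $[n]$ to be an edge if each of these maps sends it onto an edge of $G$. The expected number of edges is $p^j\binom nr$. The expected number of copies of $F$ is at most $n^vp^{sj}\leq\frac12p^j\binom nr$. After deleting one edge from each copy, some outcome retains at least $\frac12p^j\binom nr$ edges.
\end{proof}

\begin{lemma}\label{binomial}
Let $x,y$ be positive integers.
\begin{enumerate}
\item[(1)] $\frac{1}{x+y+1}\,e^{\psi(x,y)}\leq\binom{x+y}{x}\leq e^{\psi(x,y)}$.
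\item[(2)] If $y\leq x$, then $x(x-1)\cdots(x-y+1)\geq(x/e)^y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $\binom{x+y}xe^{-\psi(x,y)}$ is the largest of the $x+y+1$ probabilities in the binomial distribution with parameters $x+y$ and $\frac x{x+y}$. For (2), the geometric mean of the $y$ largest elements of $[x]$ is at least $(x!)^{1/x}\geq x/e$.
\end{proof}

\section{Levels of tight walks}

Throughout this section, $G$ is an $n$-vertex $r$-graph with at least one edge, $\Omega$ is its set of ordered edges, and $L=\ln(1/t(G))$. The {\it root} $X$ is a uniformly random element of $\Omega$, so $\mH(X)=r\ln n-L$. Put
$$h=\mH(X^i\mid X^{-i})=\mE\ln d(X^{-i}),$$
which does not depend on $i$. Since $\mH(X^{-i})\leq(r-1)\ln n$, we have
\begin{equation}\label{h}
h\geq\ln n-L.
\end{equation}

A {\it free step} in direction $i$ replaces $y\in\Omega$ by a uniformly random element of $\Omega$ that agrees with $y$ outside coordinate $i$. Its transition matrix is symmetric, so it preserves the uniform distribution. For a word $w$ over the alphabet $[r]$, let $\nu_w$ be the law of $(X,Y)$, where $Y$ is obtained from $X$ by free steps in the directions listed by $w$. We regard the law of $Y$ given $X$ as the level reached from the root along $w$. Let $w^*$ denote the reverse of $w$. By symmetry, if $(X,Y)$ has law $\nu_w$, then $(Y,X)$ has law $\nu_{w^*}$. Define
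$$I(w)=\mH(Y)-\mH(Y\mid X),\qquad \Delta_i(w)=I(w)-I(wi),\qquad\Delta(w)=\sum_{i=1}^r\Delta_i(w).$$
Here $I(w)\geq0$, and $\Delta_i(w)$ measures how much the level expands in direction $i$. Let $\tau$ be the word $12\cdots r$.

The following lemma resembles the dichotomy in \cite{CGJ}. If a level expands little in some direction, then there are many ways to move in that direction without leaving it.

\begin{lemma}\label{step}
If $(X,Y)$ has law $\nu_w$, then $\mH(Y^i\mid Y^{-i},X)=h-\Delta_i(w)$, and $\Delta_i(w)\geq0$. Also, $I(\tau)\leq rL$.
\end{lemma}
\begin{proof}
Let $Z$ be obtained from $Y$ by a free step in direction $i$. Both $Y$ and $Z$ are uniform on $\Omega$, and
$$\mH(Z\mid X)=\mH(Y^{-i}\mid X)+h,\qquad \mH(Y\mid X)=\mH(Y^{-i}\mid X)+\mH(Y^i\mid Y^{-i},X).$$
Subtracting gives the identity. Since $\mH(Y^i\mid Y^{-i},X)\leq h$, we get $\Delta_i(w)\geq0$. When $w=\tau$, the tuple $Y$ records all $r$ vertices chosen in the free steps, so $\mH(Y\mid X)=rh$. By \eqref{h}, $I(\tau)=r\ln n-L-rh\leq rL$.
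\end{proof}

Suppose that $(X,Y)$ has law $\nu_w$. A {\it holding step} in direction $i$ resamples $Y^i$ from its conditional law under $\nu_w$ given $X$ and $Y^{-i}$, using fresh randomness. The new pair still has law $\nu_w$. Holding steps allow a tight walk to follow an arbitrary word.

\begin{lemma}\label{follow}
Let $u=u_1\cdots u_b$ be a word, possibly empty, and let $q\geq b+r+1$. There is a random tight walk $W$ with $r(q+1)$ terms and the following properties.
\begin{enumerate}
\item[(1)] Any $r$ consecutive terms are uniformly distributed on $\Omega$.
\item[(2)] The first $r$ terms and the last $r$ terms have joint law $\nu_{\tau u\tau^*}$.
\item[(3)] $\mH(W)\geq\ln|\Omega|+rqh-c_q(u)$, where
$$c_q(u)=2\sum_{j=0}^b\Delta(\tau u_1\cdots u_j)+q\,\Delta(\tau u)+2\sum_v\Delta(\tau uv),$$
and the last sum is over the $r$ nonempty prefixes $v$ of $\tau^*$.
\end{enumerate}
\end{lemma}
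\begin{proof}
Start at $X$ and perform $q$ {\it rounds}, each consisting of steps in directions $1,\ldots,r$, in this order. Let $W$ list the entries of $X$ followed by the $rq$ vertices chosen in these steps. Each step replaces the oldest entry of the current tuple, so $W$ is a tight walk.

All steps of the first round are free. We then spend one round on each letter $i$ of $u\tau^*$ in turn. In that round the step in direction $i$ is free, and the others are holding steps. The remaining $q-b-r-1$ rounds consist of holding steps only, and we insert them between $u$ and $\tau^*$. At every moment, the root and the current tuple have joint law $\nu_w$, where $w$ lists the free steps taken so far. This gives (2). It also gives (1), since $\Omega$ is invariant under permutations of the coordinates.

Given the past, the vertex chosen in a free step has conditional entropy $h$. By Lemma \ref{step}, the vertex chosen in a holding step in direction $i$ has conditional entropy $h-\Delta_i(w)$. So a round that passes from $w$ to $wi$ contributes at least $rh-\Delta(w)-\Delta(wi)$, and each inserted round contributes $rh-\Delta(\tau u)$. The chain rule gives (3).
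\end{proof}

We now join two such walks. Conditionally independent gluing is a standard tool in entropy arguments for Sidorenko's conjecture (see \cite{Szegedy}).

\begin{lemma}\label{closed}
Let $\ell=rm$, where $m$ is sufficiently large in terms of $r$ only. Then $G$ has a random closed tight walk $W$ of length $\ell$ such that any $r$ consecutive terms are uniform on $\Omega$ and $\mH(W)\geq\ell h-7r^2L$.
\end{lemma}
\begin{proof}
Let $q_1=\lfloor m/2\rfloor$, $q_2=\lceil m/2\rceil$, and $A=q_1-r$.

\medskip
{\bf Claim 1.} Some word $u$ of length less than $A$ satisfies $c_{q_1}(u)+c_{q_2}(u^*)\leq7r^2L$.

\medskip
{\it Proof of Claim 1.} Let $u_1,u_2,\ldots$ be independent uniformly random letters, and let $J_j=\mE I(\tau u_1\cdots u_j)$. By Lemma \ref{step}, $rL\geq J_0\geq J_1\geq\cdots\geq0$. Averaging over the next letter gives
$$\mE\Delta(\tau u_1\cdots u_j)=r(J_j-J_{j+1}).$$
Choose $b$ independently and uniformly from $\{0,\ldots,A-1\}$, and let $u=u_1\cdots u_b$. By telescoping, the first two terms of $c_q(u)$ have expectations at most $2rJ_0$ and $qrJ_0/A$, respectively.

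For the third term, fix $b$, a prefix $v$ of $\tau^*$, and a letter $i$. Independently of $u$, the word $u_{b+1}\cdots u_{b+r+1}$ begins with $vi$ with probability at least $r^{-(r+1)}$. The difference $I(\tau u)-I(\tau u_1\cdots u_{b+r+1})$ is always nonnegative, and on this event it is at least $\Delta_i(\tau uv)$. Therefore
$$\mE\Delta_i(\tau uv)\leq r^{r+1}(J_b-J_{b+r+1}).$$
The average of the right side over $b$ is at most $r^{r+1}(r+1)J_0/A$, and there are $r^2$ pairs $(v,i)$. Since $u^*$ has the same law as $u$, we conclude that
$$\mE\big[c_{q_1}(u)+c_{q_2}(u^*)\big]\leq r^2L\Big(4+\frac mA+\frac{4r^{r+2}(r+1)}A\Big).$$
The last factor tends to $6$ as $m\to\infty$, and the claim follows.

\medskip
Fix such a word $u$. Let $W_1$ and $W_2$ be given by Lemma \ref{follow} for $(u,q_1)$ and $(u^*,q_2)$, respectively. The reverse of $\tau u\tau^*$ is $\tau u^*\tau^*$. Hence we may first sample $(X,Y)$ from $\nu_{\tau u\tau^*}$, and then sample $W_1$ from $X$ to $Y$ and $W_2$ from $Y$ to $X$, independently given $(X,Y)$. Each $W_j$ keeps its law. Identifying the common ends gives a closed tight walk $W$ of length $r(q_1+q_2)=\ell$. Any $r$ consecutive terms of $W$ are consecutive in $W_1$ or in $W_2$, so they are uniform on $\Omega$. As $\mH(X,Y)\leq2\ln|\Omega|$,
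\[\mH(W)=\mH(W_1)+\mH(W_2)-\mH(X,Y)\geq\ell h-7r^2L.\qedhere\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{sidorenko}]
By Lemma \ref{closed} and \eqref{h},
$$\ln\hom(\TC,G)\geq\mH(W)\geq\ell\ln n-(\ell+7r^2)L.$$
In other words, $t_{\TC}(G)\geq t(G)^{\ell+7r^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
As long as some face has degree less than $n^\e/2$, delete all edges containing it. This removes at most $n^{r-1+\e}/2$ edges. In the remaining $r$-graph $G$, every face has degree at least $n^\e/2$, and $L\leq\ln n$. Let $W=(v_1,\ldots,v_\ell)$ be given by Lemma \ref{closed}.

For $r\leq j\leq\ell$, let $f_j=\{v_{j-r+1},\ldots,v_{j-1}\}$, and let $Z_j$ be the indicator of the event $v_j\in\{v_1,\ldots,v_{j-1}\}$. Then $W$ has exactly $\ell-\sum_jZ_j$ distinct vertices, and $\mE\ln d(f_j)=h$. Revealing $Z_j$ before $v_j$, we get
\begin{align*}
\mH(v_j\mid v_1,\ldots,v_{j-1})&\leq\ln2+\mE\big[Z_j\ln\ell+(1-Z_j)\ln d(f_j)\big]\\
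&\leq h+\ln(2\ell)-\mE Z_j\cdot\ln(n^\e/2).
\end{align*}
The first $r-1$ terms have entropy at most $(r-1)\ln n$. Comparing with Lemma \ref{closed} gives
$$\ln(n^\e/2)\sum_j\mE Z_j\leq(7r^2+r)\ln n+\ell\ln(2\ell).$$
Hence $\sum_j\mE Z_j\leq8r^2/\e$ for large $n$, and some outcome of $W$ is as required.
\end{proof}

\section{Closed tight walks in Kneser hypergraphs}

We first describe the idea. Along a tight walk in $KG^r(D,k)$, an element of $[D]$ that has just been used cannot be used again until $r$ steps later. So its position modulo $r$ can stay fixed or move forwards, but it cannot move backwards. On a closed walk of length $rm$, every element must make a whole number of turns around $\mathbb{Z}_r$. The average number of turns is determined by $D/k$, and we choose it to be $\frac25$. Then most elements cannot move at all, and closed walks are very rare.

For the rest of the paper, $r\geq3$, $m\geq2$, and
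$$\ell=rm,\qquad\beta=\frac25,\qquad a=\frac{\beta r}{m-\beta},\qquad B=\binom{m+r-1}{r}.$$
Let $k$ be a positive integer for which $ak$ is an integer. Put $D=(r+a)k$ and $K=KG^r(D,k)$. Since $r+a=\ell/(m-\beta)$, we have
\begin{equation}\label{params}
\ell k=(m-\beta)D,\qquad a\ell k=\beta rD,\qquad \frac{r+a}{a}=\frac m\beta.
\end{equation}
In particular, $\beta D=mD-\ell k$ is an integer.

\begin{lemma}\label{count}
$\ln\hom(\TC,K)\leq D\big(\ln r+\beta\ln B+\psi(1,\beta)\big)$.
\end{lemma}
\begin{proof}
Let $(A_i)_{i\in\mathbb{Z}_\ell}$ be a closed tight walk in $K$. It is determined by the sets $P_x=\{i:x\in A_i\}$, $x\in[D]$. Any $r$ consecutive sets $A_i$ are pairwise disjoint. Hence, for each $x$, the intervals $\{i,\ldots,i+r-1\}$ with $i\in P_x$ are pairwise disjoint. So $j_x=m-|P_x|$ is a nonnegative integer, and by \eqref{params},
$$\sum_{x\in[D]}j_x=mD-\ell k=\beta D.$$
By Lemma \ref{binomial}(1), there are at most $\binom{D+\beta D}{D}\leq e^{D\psi(1,\beta)}$ possible vectors $(j_x)$.

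\medskip
{\bf Claim 2.} Given that $j_x=j$, there are at most $rB^j$ possibilities for $P_x$.

\medskip
{\it Proof of Claim 2.} The set $P_x$ corresponds to a tiling of $\mathbb{Z}_\ell$ by $m-j$ intervals of length $r$ and $rj$ single points. There are at most $r$ choices for the first point of the tile containing $0$. Starting from that point, there are at most $\binom{m-j+rj}{rj}$ ways to order the tiles. For $j=0$ this gives the claim. For $j\geq1$, the binomial coefficient is at most $\binom{m-1+rj}{rj}$, which counts the multisets of size $rj$ on $m$ symbols. Each such multiset is a sum of $j$ multisets of size $r$, so there are at most $B^j$ of them. The claim follows.

\medskip
Thus each vector $(j_x)$ accounts for at most $r^DB^{\beta D}$ closed walks, which proves the lemma.
\end{proof}

Now define
\begin{align*}
\Gamma&=\psi(m-\beta,\beta r)-\beta\ln B-\psi(1,\beta)-\ln r-1,\\
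\Lambda&=1+\ln\min\{r,m/\beta\}.
\end{align*}

\begin{proposition}\label{gap}
If $\Gamma>0$, then $s(\TC)\geq\ell+r\Gamma/\Lambda$.
\end{proposition}
\begin{proof}
We fix $r$ and $m$ and let $k\to\infty$. The $r$-graph $K$ has $N=\binom Dk\leq D^k/k!$ vertices, and each face has degree $d=\binom{(1+a)k}{k}$. By Lemma \ref{binomial}(1) and \eqref{params},
\begin{equation}\label{degree}
\ell\ln d=\psi(\ell k,a\ell k)-o(k)=D\,\psi(m-\beta,\beta r)-o(k).
\end{equation}
Let $\lambda=\ln(N/d)$. Comparing the two binomial coefficients factor by factor gives $\lambda\geq k\ln\frac{r+a}{1+a}$, so $\lambda=\Omega(k)$. On the other hand, $d\geq((1+a)k/e)^k/k!$ by Lemma \ref{binomial}(2), and $\frac{r+a}{1+a}\leq\min\{r,m/\beta\}$ by \eqref{params}. Hence
\begin{equation}\label{lambda}
\lambda\leq k\Big(1+\ln\frac{r+a}{1+a}\Big)\leq k\Lambda.
\end{equation}

Any $r-1$ pairwise disjoint $k$-sets form a face of $K$. By Lemma \ref{binomial}(2),
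$$(r-1)!\,|\partial K|=\frac{D(D-1)\cdots(D-(r-1)k+1)}{k!^{\,r-1}}\geq e^{-(r-1)k}N^{r-1}.$$
So $\sigma=|\partial K|/\binom N{r-1}\geq e^{-D}$. Let $G$ be obtained from $K$ by Lemma \ref{packing}. Then
$$\ln\frac1{t(G)}\leq\lambda+\ln(8r).$$
By Lemma \ref{count} and \eqref{degree},
\begin{align*}
\ln\frac{1}{t_{\TC}(G)}&\geq\ell\ln N-D-\ln\hom(\TC,K)\\
&=\ell\lambda+\ell\ln d-D-\ln\hom(\TC,K)\ \geq\ \ell\lambda+\Gamma D-o(k).
\end{align*}
Dividing the two estimates, and using \eqref{lambda} and $D\geq rk$, we obtain
\[s(\TC)\geq\frac{\ell\lambda+\Gamma D-o(k)}{\lambda+\ln(8r)}\geq\ell+\frac{r\Gamma}{\Lambda}-o(1).\qedhere\]
\end{proof}

\section{Tur\'an numbers of tight cycles}

It remains to estimate $\Gamma/\Lambda$. We treat long cycles first, and then give a bound that is uniform in $m$.

\begin{lemma}\label{long}
If $r\geq22$ and $m$ is sufficiently large in terms of $r$, then
$$s(\TC)>\ell+\max\Big\{r,\frac{r^2}{8\ln r}\Big\}.$$
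\end{lemma}
\begin{proof}
As $m\to\infty$ with $r$ fixed,
$$\psi(m-\beta,\beta r)=\beta r+\beta r\ln\frac m{\beta r}+o(1),\qquad\ln B=r\ln m-\ln r!+o(1).$$
Since $\ln r!\geq r\ln r-r+\frac12\ln(2\pi r)$, it follows that
$$\lim_{m\to\infty}\Gamma\geq\beta r\ln\frac1\beta+\frac\beta2\ln(2\pi r)-\psi(1,\beta)-\ln r-1.$$
We have $\beta\ln\frac1\beta>0.366$, $\frac\beta2\ln(2\pi)>0.367$, and $\psi(1,\beta)<0.838$. So the limit exceeds $0.366r-0.8\ln r-1.471$.

Since $\ln22<3.0911$, the inequalities
$$0.8\ln r+1.471<0.18r\qquad\mbox{and}\qquad 1+\ln r<0.186r$$
hold at $r=22$. Comparing derivatives shows that they hold for all $r\geq22$. By the first, $\Gamma>0.186r$ for large $m$. By the second, $\Gamma>1+\ln r\geq\Lambda$. Also $\Lambda\leq\frac43\ln r$, because $\ln r>3$, and so $\Gamma/\Lambda>r/(8\ln r)$. Now apply Proposition \ref{gap}.
\end{proof}

Lemma \ref{long} completes the proof of Theorem \ref{sidorenko}.

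\begin{lemma}\label{uniform}
For all sufficiently large $r$ and all $m\geq2$, we have $s(\TC)>\ell\big(1+\varphi(r,m)/200\big)$.
\end{lemma}
\begin{proof}
By Lemma \ref{binomial}(1), $\beta\ln B\leq\psi(\beta(m-1),\beta r)$. Therefore
$$\psi(m-\beta,\beta r)-\beta\ln B\geq\int_{\beta(m-1)}^{m-\beta}\ln\Big(1+\frac{\beta r}x\Big)dx\geq Q,
\quad\mbox{where } Q=\frac{3m}5\ln\Big(1+\frac{2r}{5m}\Big).$$
Thus $\Gamma>Q-\ln r-2$. For each $c>0$, the function $x\ln(1+c/x)$ is increasing on $(0,\infty)$. So $Q\geq\frac65\ln(1+r/5)$ for all $m\geq 2$. For large $r$ we get
$$\ln r+2\leq\tfrac{11}{10}\ln(1+r/5)\leq\tfrac{11}{12}Q.$$
By concavity of the logarithm,
$$\Gamma>\frac Q{12}=\frac m{20}\ln\Big(1+\frac{2r}{5m}\Big)\geq\frac m{50}\ln\Big(1+\frac rm\Big).$$
Finally, $\Lambda\leq1+\ln\frac52+\ln\min\{r,m\}\leq4\ln\min\{r,m\}$, since $1+\ln\frac52<3\ln2$. Hence $r\Gamma/\Lambda>\ell\varphi(r,m)/200$, and Proposition \ref{gap} gives the lemma.
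\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (1), Lemma \ref{long} allows us to apply Lemma \ref{deletion} with $v=\ell$ and $s=\ell+r$. The resulting exponent is
$$r-\frac{\ell-r}{\ell+r-1}=r-1+\frac{2r-1}{\ell+r-1}.$$
This exceeds $r-1+\frac{2(r-1)}\ell$ whenever $\ell>2(r-1)^2$.

For (2), let $x=\varphi(r,m)/200$. By Lemma \ref{uniform}, we may apply Lemma \ref{deletion} with $s=\ell(1+x)$. Since $\frac{\ell-r}{s-1}\leq\frac\ell s=\frac1{1+x}$, the stated bound follows. Its exponent equals $r-1+\frac x{1+x}$.

We compare this with the conjecture. If $m\leq\sqrt r$, then
$$m\varphi(r,m)\geq\frac m{\ln m}\cdot\frac{\ln r}2\geq\ln r.$$
If $m>\sqrt r$, then $m\ln(1+r/m)\geq\sqrt r\ln(1+\sqrt r)$, and so $m\varphi(r,m)\geq\sqrt r/2$. Thus we can choose $r_0$ so that $mx\geq6$ for all $r\geq r_0$ and $m\geq2$. For $m\geq3$ this gives $(m-2)x\geq2$, and hence
\[\frac x{1+x}\geq\frac2m>\frac{2(r-1)}{\ell}.\qedhere\]
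\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Again let $x=\varphi(r,m)/200$. If $2\leq m\leq\sqrt r$, then $\frac1{1+x}\leq\frac1x\leq\frac{400\ln m}{\ln r}$. If $m\geq r$, then $x\leq1$ and $\ln(1+r/m)\geq\frac r{2m}$. Hence $\frac x{1+x}\geq\frac x2\geq\frac{r^2}{800\ell\ln r}$.
\end{proof}

\section{Concluding Remarks}

We have not optimized the constants, and the value of $r_0$ given by our proof is very large. Our results do not decide Conjecture \ref{conj} for $3\leq r\leq21$. The case $r=3$, where the conjectured bound is $O(n^{2+4/\ell})$, is of particular interest. They also do not decide it for $\ell=2r$. There the conjectured exponent is $r-1/r$, and Corollary \ref{cor} gives the lower bound $r-O(1/\ln r)$.

We do not answer Question \ref{conlon}. By Theorem \ref{sidorenko}, for large $\ell$ no application of Lemma \ref{deletion} to $\TC$ can give an exponent above $r-1+8r^2/\ell$. So a negative answer would need a different kind of construction. For a positive answer, it would suffice to remove the repeated vertices in Theorem \ref{almost} when $\ell$ is a large multiple of $r^2/\e$. We suspect that the answer is positive, with $c(r)=r^{2-o(1)}$.

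Finally, the two bounds on $s(\TC)-\ell$ in Theorem \ref{sidorenko} differ by a factor of order $\ln r$. We do not know which of them is closer to the truth.

\begin{thebibliography}{99}

\bibitem{AFL} N. Alon, P. Frankl, L. Lov\'asz, The chromatic number of Kneser hypergraphs, {\it Trans. Amer. Math. Soc.} {\bf 298} (1986), 359--370.

\bibitem{BS} J. A. Bondy, M. Simonovits, Cycles of even length in graphs, {\it J. Combin. Theory Ser. B} {\bf 16} (1974), 97--105.

\bibitem{CGJ} C. Collier-Cartaino, N. Graber, T. Jiang, Linear Tur\'an numbers of $r$-uniform linear cycles and related Ramsey numbers, arXiv preprint, 2014.

\bibitem{Conlon} D. Conlon, An extremal theorem in the hypercube, {\it Electron. J. Combin.} {\bf 17} (2010), R111.

\bibitem{CLS} D. Conlon, J. Lee, A. Sidorenko, Extremal numbers and Sidorenko's conjecture, {\it Int. Math. Res. Not.} (2024).

\bibitem{Erdos} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, {\it Israel J. Math.} {\bf 2} (1964), 183--190.

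\bibitem{FS} R. J. Faudree, M. Simonovits, On a class of degenerate extremal graph problems, {\it Combinatorica} {\bf 3} (1983), 83--93.

\bibitem{HM} H. Huang, J. Ma, On tight cycles in hypergraphs, arXiv:1711.07442.

\bibitem{Janzer} B. Janzer, Large hypergraphs without tight cycles, arXiv:2012.07726.

\bibitem{Lee} H. Lee, On Sidorenko exponents of hypergraphs, arXiv preprint, 2025.

\bibitem{Letzter} S. Letzter, Hypergraphs with no tight cycles, arXiv:2106.12082.

\bibitem{MPS} D. Mubayi, O. Pikhurko, B. Sudakov, Hypergraph Tur\'an problem: some open questions, AIM problem list, 2011.

\bibitem{NS} J. Nie, S. Spiro, Sidorenko hypergraphs and random Tur\'an numbers, arXiv preprint, 2023.

\bibitem{SV} S. Spiro, J. Verstra\"ete, Relative Tur\'an problems for uniform hypergraphs, arXiv:2009.02416.

\bibitem{ST} B. Sudakov, I. Tomon, The extremal number of tight cycles, arXiv:2009.00528.

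\bibitem{Szegedy} B. Szegedy, An information theoretic approach to Sidorenko's conjecture, arXiv:1406.6738.

\bibitem{Tomon} I. Tomon, Robust (rainbow) subdivisions and simplicial cycles, {\it Advances in Combinatorics} 2024:1.

\bibitem{V} J. Verstra\"ete, Extremal problems for cycles in graphs, in {\it Recent Trends in Combinatorics}, Springer, 2016, 83--116.

\end{thebibliography}

\end{document}
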